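\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Crepant resolutions of quiver varieties\\ with no intermediate contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct proper crepant resolutions of Nakajima quiver varieties which have arbitrarily large Picard number but factor through no intermediate partial resolution, projective or not: a morphism that contracts one compact curve contracts them all. In particular, these resolutions admit no flops. They exist in every even dimension at least ten.

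This strengthens a theorem of Kaplan--Schedler \cite{KS25}, who found an eight-dimensional resolution that factors through no nontrivial \emph{projective} partial resolution. We also show that their property occurs already in dimension four, which is optimal. As a combinatorial consequence, we obtain a fine tiling of a five-dimensional zonotope with no flips and no nontrivial coarsening.
\end{abstract}

\section{Introduction}

\subsection{Contractions of crepant resolutions}

\underline{Background}: By a \emph{partial resolution} of a normal complex variety $M$ we mean a proper birational morphism $Y\to M$ from a normal variety. It is \emph{nontrivial} if it is not an isomorphism, and it is a \emph{resolution} if $Y$ is smooth. Projectivity is never assumed. We are concerned with crepant resolutions $\pi:X\to\cM_0(Q,\alpha)$ of affine Nakajima quiver varieties.

Suppose that $\pi$ is projective. Under mild hypotheses it then comes from a chamber of stability parameters, by Bellamy--Craw--Schedler \cite{BCS23}. Each wall of that chamber gives a contraction of $X$. So, once the Picard number is at least two, there are partial resolutions strictly between $X$ and $\cM_0(Q,\alpha)$. Moreover, any two projective crepant resolutions are joined by flops.

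\medskip
\noindent\underline{Objective}: We show that both statements fail, as badly as they can, for proper resolutions. Our main result is Theorem \ref{t:main}:
\begin{quote}
\emph{In every even dimension $d\ge10$ there are crepant resolutions $X\to\cM_0(Q,\alpha)$, of arbitrarily large Picard number, that factor through no partial resolution other than $X$ and $\cM_0(Q,\alpha)$.}
\end{quote}
This remains true if algebraic spaces or complex analytic spaces are allowed in between. In particular $X$ cannot be flopped, and it is an isolated point in the poset of nontrivial crepant partial resolutions. We do not know whether ten is the least possible dimension; see Remark \ref{r:dim}.

\medskip
\noindent\underline{History}: Nonprojective crepant resolutions were constructed for toric hyperk\"ahler varieties by Arbo--Proudfoot \cite{AP16}, and classified for hyperpolygon spaces by Hubbard \cite{Hub24}. Kaplan--Schedler gave many examples for quiver varieties. In \cite[Theorem 4.1]{KS25} they found one, of dimension eight, which factors through no nontrivial projective partial resolution. We obtain that conclusion in every even dimension $d\ge4$ (Theorem \ref{t:four}). This is the full range, since crepant resolutions of surfaces are projective.

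\medskip
\noindent\underline{Motivation}: A natural way to study a nonprojective resolution is to reach it from a projective one by local modifications, in the spirit of Kawamata's theorem that flops connect projective minimal models \cite{Kaw08}. The theorem of Kaplan--Schedler shows that successive locally projective resolutions do not suffice. Its proof uses line bundles, so it says nothing about contractions onto nonprojective spaces, and it leaves open the possibility of contracting and resolving in turn. Theorem \ref{t:main} rules this out too.

\subsection{Constructions using signs on cycles}

All our dimension vectors are $(1,\ldots,1)$, and our quivers are built as duals of planar graphs. A crepant resolution is then specified by choosing a positive direction on each cycle of the graph, so that no three positive cycles add up to zero. Each cycle labels a family of compact curves. If $C=C'+C''$ with all three positive, then a morphism contracts the curves labelled $C$ exactly when it contracts those labelled $C'$ and $C''$. We look for signs for which this rule spreads from any one cycle to all of them. In particular, every positive cycle must be a sum of two others.

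Our graph consists of two copies of the graph $H$ below, glued along $s$ and $t$. Each line in the picture of $H$ stands for several parallel edges. The dual quiver is a subdivision of the graph on the right, which is the unframed four-pointed star of \cite{KS25} with two edges added.
\[
\begin{tikzpicture}[v/.style={circle,draw,fill=black!10,inner sep=1pt,minimum size=17pt}]
\node at (-1.1,0) {$H=$};
\node[v] (s) at (0,0) {$s$};
\node[v] (w0) at (1.8,1.2) {$w_0$};
\node[v] (w1) at (1.8,-1.2) {$w_1$};
\node[v] (t) at (3.6,0) {$t$};
\draw[->,thick] (s)--(w0); \draw[->,thick] (s)--(w1);
\draw[->,thick] (w0)--(w1);
\draw[->,thick] (w0)--(t); \draw[->,thick] (w1)--(t);
\node[v] (x) at (8.4,-1.2) {$x$};
\node[v] (y) at (8.4,1.2) {$y$};
\foreach \i in {1,2,3,4}{
  \node[v] (m\i) at (5.4+1.2*\i,0) {$\i$};
  \draw[thick] (x)--(m\i); \draw[thick] (y)--(m\i);}
\draw[thick] (m1)--(m2); \draw[thick] (m3)--(m4);
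\end{tikzpicture}
\]
The graph $H$ contains many families of paths from $s$ to $t$ in which one can go on subtracting positive cycles forever. These families split the cycles that run through both copies. Those long cycles, in turn, split the cycles inside each copy. The construction is explicit and uses no computer calculation.

\subsection{Relation to the work of Arbo--Proudfoot \cite{AP16}}

The resolutions of Section \ref{ss:res} are instances of those which Arbo--Proudfoot attach to zonotopal tilings, and we embed them in Lawrence toric varieties as in \cite{HS02,AP16}. The description of tilings by signs is also known: see Las Vergnas' criterion for extensions of oriented matroids \cite[\S7.1]{BLSWZ} and Ding's triangulating signatures \cite{Ding}. We include a short direct construction because we need its curves explicitly. The new material is the control of arbitrary contractions in Section \ref{ss:curves} and the examples of Sections \ref{s:four} and \ref{s:main}.

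\subsection{Relation to the work of Santos \cite{San00} and Liu \cite{Liu18}}

Santos constructed a triangulation of a six-dimensional point set with no flips. For zonotopes, the closest result is due to Liu. Using $K_4$ with many parallel edges and a random choice of signs, he proved that the flip graph of a three-dimensional zonotope can be disconnected, and he went on to disprove the extension space conjecture \cite{Liu20}. His argument freezes the signs of certain circuits, which block one another. Here every circuit is blocked, and all other coarsenings are excluded as well.

Our block $H$ is likewise built from multiple edges on four vertices. Its cyclic families of paths are a version of the classical cycling in non-Euclidean oriented matroid programs \cite[Chapter 10]{BLSWZ}. A related gluing operation, parallel connection, is used by Gu--Knauer in their counterexample to Las Vergnas' simplex conjecture \cite{GK26}.

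\section{Preliminary results}

We work over $\bC$. All complex spaces are Hausdorff.

\subsection{Nakajima quiver varieties}

Throughout, $Q$ is a connected quiver without loops in which every edge lies on an (unoriented) cycle, and $\alpha=(1,\ldots,1)$. Put $g=|Q_1|-|Q_0|+1$. Each edge $a$ gives two opposite arrows $a,a^*$ of the double $\overline Q$. The torus $G=(\bC^\times)^{Q_0}/\bC^\times$ acts on the space $V=\bC^{\overline Q_1}$ of representations. The moment map equation $\mu=0$ says that the products $aa^*$ form a circulation on $Q$. We set
\[
\cM=\Spec\bC[V]^G,\qquad \cM_0=\cM_0(Q,\alpha)=\mu^{-1}(0)/\!/G\subseteq\cM .
\]
A general circulation is nonzero on every edge. So $\mu^{-1}(0)$ contains a representation with all arrows nonzero, and this is simple. It follows that $\cM_0$ is an irreducible normal variety of dimension $2g$ with symplectic singularities \cite{CB01,CB03,BS21}.

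\subsection{Signatures}

A \emph{bond} is a subset $B\subset Q_0$ such that $B$ and $B^c$ are nonempty and connected. These are the decompositions of $\alpha$ into two roots. We identify $B$ with its cut vector in $\bZ^{Q_1}$, which is $1$ on arrows leaving $B$, is $-1$ on arrows entering $B$, and is $0$ elsewhere. Thus $B^c=-B$. Three bonds add up to zero exactly when they, or their complements, partition $Q_0$.

\begin{defn}
A \emph{signature} declares one bond in each pair $\{B,-B\}$ positive and the other negative, so that no three positive bonds add up to zero.

A set $Z=-Z$ of bonds is \emph{saturated} if, for every relation $B=B'+B''$ among positive bonds,
\[
B\in Z\iff B'\in Z\text{ and }B''\in Z .
\]
The signature is \emph{indecomposable} if every nonempty saturated set contains all bonds.
\end{defn}

If three bonds add up to zero and two of them lie in a saturated set, then so does the third. Adding an arrow parallel to an existing one changes neither the bonds nor their relations, and it raises $\dim\cM_0$ by two.

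If $Q$ is the planar dual of a $2$-connected plane graph $\Gamma$ without loops, then the bonds of $Q$ are the oriented cycles of $\Gamma$, as elements of $\bZ^{Q_1}$, and $g$ is one less than the number of vertices of $\Gamma$. In that case we speak of signatures on the cycles of $\Gamma$. Paths and cycles never repeat a vertex, and we write them as signed sums of edges.

\subsection{The resolution attached to a signature}\label{ss:res}

Fix a signature. Let $T$ be a spanning tree of $Q$. For each edge $e$ of $T$, exactly one component of $T-e$ is a positive bond. Orient $e$ so that it leaves that component. This gives a set of arrows $\vec T\subset\overline Q_1$.

\begin{lem}\label{l:leave}
For every positive bond $B$ and every spanning tree $T$, some arrow of $\vec T$ leaves $B$.
\end{lem}
\begin{proof}
Fix $T$ and take a counterexample $B$ for which the number $m$ of edges of $T$ between $B$ and $B^c$ is least. By the definition of $\vec T$ we have $m\ge2$. Removing these edges cuts $T$ into at least three subtrees, so one side $D\in\{B,B^c\}$ contains at least two. As $D$ is connected, we can write $D=D_1\sqcup D_2$ with each $D_i$ a nonempty connected union of subtrees. Each $D_i$ is joined to $D^c$ by an edge of $T$. Hence it is a bond, and it is crossed by fewer than $m$ edges of $T$, all of which enter $B$.

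If $D=B$, minimality shows that $D_1,D_2$ are negative, as is $B^c$. If $D=B^c$, it shows that $D_1,D_2$ are positive, as is $B$. In both cases three bonds of the same sign add up to zero, a contradiction.
\end{proof}

Next let $U$ be a connected spanning subgraph with exactly one cycle. Choose a direction around the cycle, and write $e^+,e^-$ for the forward and backward arrows on an edge $e$ of it. For distinct edges $e,f$ of the cycle, let $B_{ef}$ be the component of $U-e-f$ which $e^+$ leaves. Then $f^-$ leaves it too. A cut vector is determined by its restriction to $U$, so
\[
B_{fe}=-B_{ef},\qquad B_{ef}+B_{ff'}=B_{ef'} .
\]
Hence the rule ``$e<f$ if $B_{ef}$ is positive'' is a total order $e_1<\cdots<e_m$. Write $B_{ij}=B_{e_ie_j}$ and $T_i=U-e_i$. Then $\vec T_i$ contains $e_j^+$ for $j<i$ and $e_j^-$ for $j>i$, and its arrows off the cycle do not depend on $i$. In particular,
\begin{equation}\label{e:wall}
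\vec T_i\cup\{e_i^+\}=\vec T_{i+1}\cup\{e_{i+1}^-\}\qquad(1\le i<m),
\end{equation}
while $\vec T_m\cup\{e_m^+\}$ and $\vec T_1\cup\{e_1^-\}$ contain directed cycles.

Let $V_T\subset V$ be the open set where all arrows of $\vec T$ are nonzero. Define
\[
\cX=\Big(\bigcup_TV_T\Big)\Big/G,\qquad X=\{\mu=0\}\subset\cX .
\]

\begin{thm}\label{t:res}
The space $\cX$ is a smooth toric variety, proper over $\cM$. The induced map $\pi:X\to\cM_0$ is a crepant resolution.
\end{thm}
\begin{proof}
For a function $\phi$ on $Q_0$ and an arrow $a:i\to j$, put $d\phi(a)=\phi(j)-\phi(i)$. Let $\Lambda=\bZ^{\overline Q_1}/d(\bZ^{Q_0})$. Then $\cM$ is the toric variety of the cone $\sigma\subset\Lambda_\bR$ spanned by all arrows. Each orbit in $V_T$ has a unique point equal to $1$ on $\vec T$. So $V_T/G$ is the affine space whose cone $\sigma_T$ is spanned by the arrows outside $\vec T$. We show that the $\sigma_T$ form a fan with support $\sigma$.

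A point of $\sigma_T\cap\sigma_{T'}$ has nonnegative representatives $v,v'$ vanishing on $\vec T,\vec T'$ respectively. Write $v'-v=d\phi$. Then $d\phi\ge0$ on $\vec T$ and $d\phi\le0$ on $\vec T'$. Suppose $\phi$ is not constant. Let $A$ be a component of the set where $\phi$ is least, and let $D$ be a component of $A^c$. Then $D$ is a bond, and $d\phi<0$ on every arrow leaving $D$. So no arrow of $\vec T$ leaves $D$, and no arrow of $\vec T'$ leaves $D^c$. This contradicts Lemma \ref{l:leave}. Thus $v=v'$, and the two cones meet in a common face.

A facet of $\sigma_T$ is obtained by omitting one more arrow $a$. If $\vec T\cup\{a\}$ contains a directed cycle, then the sum of the coordinates along it is nonnegative on $\sigma$ and zero on the facet, so the facet lies in $\partial\sigma$. Otherwise \eqref{e:wall} shows that it is a facet of a second maximal cone. Since faces of codimension two cannot disconnect the interior of $\sigma$, the cones cover $\sigma$. This proves the first assertion, and hence $\pi$ is proper.

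In the chart $V_T/G$, the equation $\mu=0$ expresses the arrows opposite to $\vec T$ in terms of the $2g$ arrows on edges outside $T$. So $X$ is covered by copies of $\bA^{2g}$. Each contains the nonempty open set where all arrows are nonzero, and on that set $\pi$ is an open embedding. Thus $\pi$ is a resolution. Finally, $X$ is a Hamiltonian reduction by a free action, so the symplectic form of $\cM_0$ extends to a symplectic form on $X$. Hence $\pi$ is crepant.
\end{proof}

\subsection{Curves and contractions}\label{ss:curves}

The proof shows that the interior walls of the fan are those given by \eqref{e:wall}. So every complete torus-invariant irreducible curve in $\cX$ is, for some $U$ and $i$, the curve $E_i\cong\bP^1$ of representations supported on the set \eqref{e:wall}. Its homogeneous coordinates are the values of $e_i^+$ and $e_{i+1}^-$, and it lies in $\pi^{-1}(0)\subset X$. For $i<j$, we call the connected curve $E_i+\cdots+E_{j-1}$ a \emph{chain of type $B_{ij}$}.

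A character $\theta\in\bZ^{Q_0}\cap\alpha^\perp$ gives a line bundle $L_\theta$ on $\cX$. Consider a projective line in $\cX$ along which the arrows leaving a bond $B$ vary linearly, those entering $B$ vanish, and the others are constant. With the appropriate sign convention, $L_\theta$ has degree $\theta(B)=\sum_{i\in B}\theta_i$ on it. In particular $L_\theta$ has degree $\theta(B)$ on every chain of type $B$.

A map to a nonprojective space may contract only one of two numerically equivalent curves. We therefore compare curves by deforming them. A \emph{family of curves} in $X$ will mean a closed subscheme $W\subset S\times X$, proper and flat over a connected scheme $S$ of finite type, with connected one-dimensional fibres. The following is a form of the usual rigidity lemma.

\begin{lem}\label{l:rigid}
If a holomorphic map $f:X\to Y$ is constant on one member of a family of curves, then it is constant on every member.
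\end{lem}
\begin{proof}
If $f(W_s)$ is a point, then by properness nearby members map into a neighbourhood of it that embeds in some $\bC^n$. They are compact and connected, so they map to points. If $f$ takes two values on $W_s$, then it does so on nearby members, because the flat map $W\to S$ is open and $Y$ is Hausdorff. Now use that $S$ is connected.
\end{proof}

\begin{lem}\label{l:chains}
\begin{itemize}
\item[(a)] Every positive bond is the type of a chain. If $B=B'+B''$ with all three positive, then some chain of type $B$ is the sum of chains of types $B'$ and $B''$.
\item[(b)] All chains of a given type occur, as algebraic cycles, in one family of curves in $X$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For the first statement, let $U$ consist of spanning trees of $B$ and $B^c$ and two edges between them. For the second, the relation comes from a partition of $Q_0$ into three bonds, any two of which are adjacent. Let $U$ consist of a spanning tree of each part and one edge between each pair of parts. If these three edges are $e_i<e_j<e_k$, then the relation is $B_{ik}=B_{ij}+B_{jk}$.

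(b) Let $B$ be positive. Let $S$ be the vector space of triples $s=(\rho,\xi,\eta)$, where $\rho$ assigns values to the arrows of $\overline Q$ inside $B$ or inside $B^c$, and each of $\xi,\eta$ assigns values to the arrows leaving $B$. Let $S^\circ$ be the dense open set where $\xi,\eta$ are linearly independent and $\rho$ is nonzero in both directions along some spanning trees of $B$ and $B^c$.

For $s\in S^\circ$ and $[x:y]\in\bP^1$, take the representation given by $\rho$, by $x\xi+y\eta$ on the arrows leaving $B$, and by zero on those entering $B$. It lies in some $V_T$, because $B$ is positive. We obtain a flat family of projective lines in $\cX$ over $S^\circ$, on which $L_\theta$ has degree $\theta(B)$.

Each line maps to the single point $[\rho]\in\cM$, and $s\mapsto[\rho]$ is a morphism on all of $S$. So the closure $W$ of the family lies in $S\times_\cM\cX$ and is proper over $S$. By the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG71}, there is a proper birational map $S'\to S$, an isomorphism over $S^\circ$, such that the strict transform $W'\to S'$ is flat. We may take $S'$ normal, and then the fibres of $W'$ are connected by Stein factorization. The fibre $S'_0$ over $0\in S$ is connected by Zariski's main theorem. The curves over $S'_0$ lie over $0\in\cM$, so they form a family of curves in $X$.

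We claim that this family contains any given chain $E_i+\cdots+E_{j-1}$ of type $B$. Let $U$ be its subgraph. Define $s\in S^\circ$ by taking $\rho,\xi,\eta$ to be the indicator functions of the double of $U-e_i-e_j$, of $e_i^+$, and of $e_j^-$. Lift the line $z\mapsto zs$ to $S'$, and let $E$ be the fibre of $W'$ at $z=0$. By flatness, all arrows on edges outside $U$ vanish on $E$.

The support of a point of $E$ therefore contains some $\vec T_l$. It contains no directed cycle, since the point lies over $0$. By \eqref{e:wall}, $E$ is supported on $E_1\cup\cdots\cup E_{m-1}$. If its multiplicities are $n_l$, then comparing the degrees of all $L_\theta$ gives $\sum n_lB_{l,l+1}=B_{ij}$. The $B_{l,l+1}$ are linearly independent, so $E=E_i+\cdots+E_{j-1}$ as a cycle.
\end{proof}

We call a line bundle on $X$ \emph{nef} (respectively \emph{numerically trivial}) if it has nonnegative (respectively zero) degree on every compact curve. The \emph{Picard number} of $X$ is the rank of its group of line bundles modulo numerically trivial ones. It is at least $|Q_0|-1$, since a nonzero $\theta$ is nonzero on some bond.

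\begin{cor}\label{c:dictionary}
\begin{itemize}
\item[(a)] Let $f:X\to Y$ be holomorphic. Let $Z_f$ consist of the bonds $\pm B$ such that $f$ contracts the chains of type $B$. Then $Z_f$ is saturated. If $f$ contracts some compact curve, then $Z_f$ is nonempty. If $Z_f$ contains all bonds, then $f$ is constant on the fibres of $\pi$.
\item[(b)] A line bundle has the same degree $\ell(B)$ on all chains of type $B$. Put $\ell(-B)=-\ell(B)$. Then $\ell(B)=\ell(B')+\ell(B'')$ whenever $B=B'+B''$. If $\ell=0$, the bundle is numerically trivial.
\end{itemize}
\end{cor}
\begin{proof}
By Lemmas \ref{l:rigid} and \ref{l:chains}, $Z_f$ is well defined and saturated, and $\ell$ is well defined and additive.

Let $E\subset X$ be an irreducible compact curve. It lies in a fibre of $\pi$. Scaling all arrows by $z\to0$ degenerates it, in a family of curves over $\bA^1$, to a curve in $\pi^{-1}(0)$. This fibre is complete and is stable under the torus of $\cX$. Choose a basis of one-parameter subgroups of that torus, and use each in turn to degenerate every irreducible component obtained so far. Since the subgroups commute, we end with a nonempty collection of torus-invariant curves, and these are chains.

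By Lemma \ref{l:rigid}, $f$ contracts $E$ if and only if it contracts all of these chains. The degree of a line bundle on $E$ is a combination of its degrees on them. The remaining claims follow, since any two points in a fibre of $\pi$ are joined by a connected compact curve.
\end{proof}

\section{A four-dimensional example}\label{s:four}

We first treat projective partial resolutions, where a small quiver is enough.

\begin{thm}\label{t:four}
For every even $d\ge4$ there is a $d$-dimensional quiver variety with a nontrivial crepant resolution $\pi:X\to\cM_0$ on which every nef line bundle is numerically trivial. This resolution factors through no nontrivial projective partial resolution.
\end{thm}
\begin{proof}
Let $\Gamma$ have vertices $s,w,t$ and edges
\[
\xi_i:s\to w\ \ (0\le i\le7),\qquad \eta_j:s\to t\ \ (1\le j\le9),\qquad \zeta_k:w\to t\ \ (0\le k\le2).
\]
Its dual consists of two vertices joined by paths of lengths $8$, $9$ and $3$, and has $g=2$. We add parallel arrows to the dual to reach dimension $d$.

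Declare a difference of parallel edges positive if the first has the larger index. Declare the triangle $\xi_i+\zeta_k-\eta_j$ positive if and only if $j\le f_k(i)$, where
\[
f_0(i)=i,\qquad f_1(i)=i+2,\qquad f_2(0)=2,\qquad f_2(i)=9\ \ (i\ge1).
\]
Three cycles with sum zero either lie in one parallel class, or consist of two triangles and a difference of parallel edges. As $f_k(i)$ is nondecreasing in both $i$ and $k$, we have a signature.

Let $\ell$ be the degree function of a nef line bundle. By additivity, $\ell(\xi_i+\zeta_k-\eta_j)=x_i+z_k-y_j$ for nondecreasing sequences $x,y,z$ with $z_0=0$. Whenever the indices are in range, nefness gives
\[
y_i\le x_i\le y_{i+1},\qquad y_{i+2}\le x_i+z_1\le y_{i+3},\qquad x_0+z_2\le y_3,\qquad y_9\le x_1+z_2 .
\]
The first two imply $y_{i+3}-y_i\ge z_1$. Hence
\[
2z_1\le y_9-y_3\le x_1-x_0\le y_2-x_0\le z_1,
\]
and $z_1=0$. Now $y_{i+2}\le x_i\le y_{i+1}$ for $0\le i\le7$, so all $x_i$ and $y_j$ are equal, and then $z_2=0$. Thus $\ell=0$, and Corollary \ref{c:dictionary}(b) applies.

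Suppose that $\pi$ factors through a projective partial resolution $Y$. The pullback of an ample bundle on $Y$ is nef, hence numerically trivial. So $X\to Y$ contracts every compact curve. Then $Y\to\cM_0$ is finite and birational, and so is an isomorphism.
\end{proof}

\section{Resolutions with no intermediate contractions}\label{s:main}

\subsection{A crepant resolution which cannot be flopped}

\begin{thm}\label{t:main}
Let $d\ge10$ be even and let $r\ge2$. There are a quiver variety $\cM_0=\cM_0(Q,\alpha)$ of dimension $d$ and a crepant resolution $\pi:X\to\cM_0$, of Picard number at least $r$, with the following properties.
\begin{itemize}
\item[(a)] Every holomorphic map from $X$ to a complex space which contracts a compact curve is constant on all fibres of $\pi$.
\item[(b)] If $\pi$ factors as $X\to Y\to\cM_0$ with $Y$ a partial resolution, then one of the two maps is an isomorphism.
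\item[(c)] Every nef line bundle on $X$ is numerically trivial.
\end{itemize}
\end{thm}

We deduce this from a combinatorial statement, whose proof takes up the rest of the paper.

\begin{thm}\label{t:signature}
For every $N\ge27$ there is a $2$-connected plane graph without loops, with $6$ vertices and $44N+42$ edges, whose cycles carry an indecomposable signature.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
The dual quiver has $g=5$ and $44N+38$ vertices. Take $N$ large, add parallel arrows to reach dimension $d$, and apply Theorem \ref{t:res}. Part (a) is then Corollary \ref{c:dictionary}(a). It shows that one of the two maps in (b) has finite fibres. That map is finite and birational with normal target, so it is an isomorphism.

For (c), let $\ell$ be the degree function of a nef bundle. The bonds with $\ell=0$ form a saturated set, so it suffices to find one. If there were none, a positive bond $B$ of least degree would not be a sum of two positive bonds. Then $\{B,-B\}$ would be saturated, contradicting indecomposability.
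\end{proof}

\begin{cor}
The resolution $X$ admits no flop. Among the nontrivial crepant partial resolutions of $\cM_0$, it dominates no other and is dominated by no other.
\end{cor}
\begin{proof}
A flop begins with a projective contraction. By (b), the only nontrivial contraction of $X$ is $\pi$, which is not projective by (c). For the last claim, a smooth variety has no nontrivial crepant partial resolution.
\end{proof}

\begin{cor}
There are five-dimensional unimodular zonotopes, with arbitrarily many generators, having a fine zonotopal tiling whose only strict coarsening is the tiling with one tile. Such a tiling admits no flip.
\end{cor}
\begin{proof}
Take the zonotope generated by the classes of the edges of $Q$ in $H^1(Q,\bR)\cong\bR^5$. The generators of $\sigma$ form the Cayley configuration of these segments. By the Cayley trick \cite{HRS00}, the poset of tilings of the zonotope is isomorphic to the poset of subdivisions of $\sigma$ using only its own rays. The fan of $\cX$ corresponds to a fine tiling.

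A strictly coarser subdivision gives a toric morphism that contracts the curve of some interior wall. By Theorem \ref{t:main}(a), it contracts the curves of all interior walls, so the subdivision is trivial. A flip would pass through a nontrivial strict coarsening, because there are more than six generators.
\end{proof}

\begin{rem}
The singular locus can be made as small as we wish. Replace each arrow of $Q$ by $m$ parallel arrows, which preserves the signature. A stratum of $\cM_0$ with $k\ge2$ simple summands has codimension $2(c-k+1)$, where $c\ge mk$ is the number of edges between their supports. So Theorem \ref{t:main}(a)--(c) also hold for quiver varieties that are smooth outside codimension $4m-2$.
\end{rem}

\begin{rem}\label{r:dim}
Part (c) occurs in every even dimension $d\ge4$, by Theorem \ref{t:four}. We have not decided whether (a) and (b) can hold, with Picard number at least two, in dimensions $4$, $6$ or $8$.
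\end{rem}

\subsection{The graph $H$}

Fix $N\ge27$ and put
\[
L=N+25,\qquad n=18N+2,\qquad (p_0,p_1,p_2,p_3)=(-1,-2,1,2).
\]
The index $k$ runs over $\bZ/4$, and $w_k$ means $w_0$ or $w_1$ according to the parity of $k$. The graph $H$ has vertices $s,w_0,w_1,t$ and the following edges, each with a \emph{weight} in $\bZ^2$.
\[
\begin{array}{c|c|c|l}
\text{edge}&\text{direction}&\text{weight}&\text{range}\\\hline
a_{k,u}&s\to w_k&(p_k,u)&k\in\bZ/4,\ 1\le u\le N\\
a_-&s\to w_0&(-7,0)&\\
a_+&s\to w_0&(20,0)&\\
c_m&w_0\to w_1&(m,0)&-3\le m\le4\\
b_k&w_k\to t&(-p_k,0)&k\in\bZ/4\\
d_j&w_0\to t&(100,j)&L-5-n\le j\le L-1
\end{array}
\]
There are $22N+21$ edges. We extend weights linearly and order them lexicographically. The first coordinate is the \emph{coarse weight}, written $\kappa$.

\subsubsection{Signs of cycles}

Put $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(c_{-1},-c_{-3},c_1,-c_3)$. Then $\gamma_k$ runs from $w_k$ to $w_{k+1}$ and has coarse weight $p_{k+1}-p_k$. So the triangles
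\[
A_{k,u}=a_{k,u}+\gamma_k-a_{k+1,u},\qquad D_k=b_k-\gamma_k-b_{k+1}
\]
have weight zero, as does the quadrilateral $A_{k,u}+D_k$.

\begin{lem}\label{l:H}
Up to sign, these are the only cycles of weight zero. Declaring them positive, together with all cycles of positive weight, defines a signature on $H$.
\end{lem}
\begin{proof}
Parallel edges have distinct weights. Up to sign, every other cycle has one of the forms
\[
a+c_m-\tilde a,\qquad b-c_m-\tilde b,\qquad (a+b)-(\tilde a+\tilde b),
\]
with edges $a:s\to w_0$, $\tilde a:s\to w_1$, $b:w_0\to t$ and $\tilde b:w_1\to t$. Put $\tau=\kappa(\tilde a)-\kappa(a)$ and $\tau'=\kappa(b)-\kappa(\tilde b)$. The three coarse weights are $m-\tau$, $\tau'-m$ and $\tau'-\tau$.

If $a=a_{k,u}$ and $\tilde a=a_{l,v}$, then $\tau=p_l-p_k$. This lies in $\{\pm1,\pm3\}$ and determines $(k,l)$. If $a=a_-$ then $\tau\in\{5,9\}$, and if $a=a_+$ then $\tau\in\{-22,-18\}$. Likewise $\tau'=p_l-p_k$ if $b=b_k$ and $\tilde b=b_l$, while $\tau'\in\{98,102\}$ if $b=d_j$. Comparing these values, and then the second coordinates, gives the first claim.

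Three positive cycles with sum zero must all have weight zero. But the vectors $a_{k,u}-a_{k+1,u}$ can cancel only if all four values of $k$ occur, and the same holds for the vectors $b_k-b_{k+1}$.
\end{proof}

\subsubsection{Routes}

For paths $P_1,P_2$ with the same endpoints, write $P_1\to P_2$ if $P_1-P_2$ is a positive cycle, and call this a \emph{move}. A \emph{route} is a path from $s$ to $t$. It is \emph{plain} if it uses neither $a_+$ nor any $d_j$. The table gives
\begin{equation}\label{e:zones}
\begin{cases}
\kappa(P)\le7&\text{if $P$ is plain},\\
15\le\kappa(P)\le26&\text{if $P$ uses $a_+$ but no $d_j$},\\
93\le\kappa(P)&\text{if $P$ uses some $d_j$}.
\end{cases}
\end{equation}
A plain route through $a_-$ has $\kappa\le-1$. Hence the routes with $\kappa=0$ are exactly
\[
P_{k,u}=a_{k,u}+b_k,\qquad P_{k,u}-A_{k,u},\qquad P_{k,u}-D_k .
\]
For fixed $u$ these twelve routes have weight $(0,u)$. We call them the $u$-th \emph{layer}.

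\begin{lem}\label{l:moves}
\begin{itemize}
\item[(a)] Within the $u$-th layer, any route can be reached from any other by moves, and every $A_{k,u}$ is the difference of such a move.
\item[(b)] If $\kappa(P)<0$, then $P_{k,1}\to P$ for some $k$.
\item[(c)] If $\kappa(P)>0$, then at most two moves lead from $P$ to some $P_{k,N}$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), use the moves
\[
P_{k,u}\to P_{k,u}-A_{k,u}\to P_{k+1,u},\qquad P_{k,u}\to P_{k,u}-D_k\to P_{k+1,u}.
\]
A route ending with $b_k$ either equals $P_{k,u}$ or differs from it by a cycle. This proves (b), and (c) for such routes. Any other route is $\lambda+d_j$, where $\lambda$ is a path from $s$ to $w_0$. If $\lambda\ne a_-$, then $\kappa(\lambda)\ge-6$, so $\lambda+d_j\to a_-+d_j$. Finally, $a_-+d_j\to P_{1,N}$.
\end{proof}

\subsubsection{Heights}

There are $n$ paths from $s$ to $w_0$ that avoid $t$. Among them, the only moves between paths of equal weight are
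\[
a_{k-1,u}+\gamma_{k-1}\to a_{k,u}\to a_{k+1,u}-\gamma_k\qquad(k\text{ even}).
\]
So we can list them as $\lambda_1,\ldots,\lambda_n$, in nondecreasing order of weight, in such a way that every move lowers the index. The paths of coarse weight $-1$ are exactly those displayed above with $k=0$. Therefore, if $a_{0,u}=\lambda_i$, then
\begin{equation}\label{e:index}
\lambda_{i+1}-\lambda_i=A_{3,u},\qquad\lambda_i-\lambda_{i-1}=A_{0,u},\qquad\lambda_{i+3}=a_{0,u+1}\ \text{ if }u<N .
\end{equation}

There are $18$ paths from $w_0$ to $t$ that avoid $s$ and all $d_j$. Here the only moves between paths of equal weight are $b_{k-1}-\gamma_{k-1}\to b_k\to\gamma_k+b_{k+1}$ for $k$ even. So we can list these paths as $\rho_1,\ldots,\rho_{18}$, again in such a way that every move lowers the index.

\begin{defn}
The \emph{height} of a route $P$ is
\[
h(P)=\begin{cases}
1&\text{if }\kappa(P)<0,\\
u&\text{if $P$ is in the $u$-th layer},\\
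N+1&\text{if $P$ is plain and }\kappa(P)>0,\\
N+1+i&\text{if }P=a_++\rho_i,\\
\min\{L,\max\{L-5,\,i+j\}\}&\text{if }P=\lambda_i+d_j.
\end{cases}
\]
\end{defn}

Since $N+19=L-6$, the heights are exactly $1,\ldots,L$. Note that the routes with $\kappa>0$ use only $25$ heights, however large $N$ is. The next lemma says that these heights still detect every cycle that misses $s$ or $t$.

\begin{lem}\label{l:height}
\begin{itemize}
\item[(a)] If $P_1\to P_2$ are routes, then $h(P_1)\ge h(P_2)$.
\item[(b)] Every cycle of $H$ that avoids $t$ is a difference of two routes of different heights, both greater than $N$. So is every cycle that avoids $s$.
\item[(c)] A positive cycle through both $s$ and $t$ is a difference of two routes. Either these have different heights, or the cycle is a sum of two positive triangles.
\end{itemize}
\end{lem}
\begin{proof}
(a) A move does not increase the weight. By \eqref{e:zones}, this settles every case except those where both routes are of the form $a_++\rho_i$, or both are of the form $\lambda_i+d_j$. In the first case use the order of the $\rho_i$. In the second, the difference is a single cycle, so only one of $i,j$ changes, and it decreases.

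(b) Up to sign, a cycle avoiding $t$ is $\lambda_i-\lambda_{i'}$ with $i>i'$. Append $d_{L-i}$ to both paths. The first route has height $L$, and the second has smaller height.

A cycle avoiding $s$ is a difference of two paths from $w_0$ to $t$. Putting $a_+$ in front of both gives different heights, unless the cycle is $\pm(d_j-d_{j'})$ with $j>j'$. In that case $L-4-n\le j\le L-1$. So there is an $i$ with $L-4\le i+j\le L$, and we put $\lambda_i$ in front instead.

(c) Up to sign the cycle is $(a+b)-(\tilde a+\tilde b)$, in the notation of Lemma \ref{l:H}. The route $\tilde a+\tilde b$ is plain. If $a+b$ is not, the heights differ. So assume that it is. Then $\tau\in\{\pm1,\pm3,5,9\}$ and $\tau'\in\{\pm1,\pm3\}$.

If $\tau\ne\tau'$, some $m\in\{-2,0,2,4\}$ lies strictly between them. The cycle is then the sum of $a+c_m-\tilde a$ and $b-c_m-\tilde b$, whose coarse weights are nonzero and of the same sign. If $\tau=\tau'$, both routes lie in layers. Either the layers differ, or the positive cycle is $A_{k,u}+D_k$.
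\end{proof}

\subsection{Gluing two copies}

Let $H'$ be a second copy of $H$, with its data marked by primes, and write $h$ for its height function too. Form $\Gamma$ by identifying $t$ with $s'$ and $s$ with $t'$. This is a $2$-connected plane graph with $6$ vertices and $44N+42$ edges.

A cycle of $\Gamma$ is either \emph{inner}, meaning that it lies in one copy, or \emph{outer}, meaning that it is $\pm(P+P')$ for routes $P$ of $H$ and $P'$ of $H'$. Inner cycles keep the signs of Lemma \ref{l:H}. For outer cycles we declare
\begin{equation}\label{e:outer}
P+P'\text{ is positive}\iff h(P)+h(P')\ge L+2 .
\end{equation}
This rule is symmetric in the two copies.

\begin{lem}
These signs form a signature on $\Gamma$.
\end{lem}
\begin{proof}
Suppose that three positive cycles add up to zero. The net flow through $H$ from $s$ to $t$ is $\pm1$ for an outer cycle and $0$ for an inner one. So either none or two of the three are outer. If none is, all three lie in the same copy, contrary to Lemma \ref{l:H}.

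Otherwise we may assume that the inner one lies in $H$. The three cycles are then $P_1-P_2$, $P_2+P'$ and $-(P_1+P')$, with $P_1\to P_2$. By \eqref{e:outer} we get $h(P_1)<h(P_2)$, contrary to Lemma \ref{l:height}(a).
\end{proof}

\subsection{Proof of Theorem \ref{t:signature}}

Let $Z$ be a nonempty saturated set of cycles of $\Gamma$. Take a move $P_1\to P_2$ between routes of one copy and a route $P'$ of the other. Put $C=P_1-P_2$ and $O_i=P_i+P'$, so that $O_1=C+O_2$. Saturation gives four rules.
\begin{itemize}
\item[(R1)] If $O_1,O_2$ are positive and $O_1\in Z$, then $O_2,C\in Z$.
\item[(R2)] If $O_1,O_2$ are negative and $O_2\in Z$, then $O_1,C\in Z$.
\item[(R3)] If $O_1$ is positive, $O_2$ is negative and $C\in Z$, then $O_1,O_2\in Z$.
\item[(R4)] If two of $C,O_1,O_2$ lie in $Z$, then so does the third.
\end{itemize}
Write $S_u=a_{0,u}+b_0$, a route of height $u$, and $S'_u$ for its copy in $H'$. After exchanging the copies if necessary, we establish the following in turn:
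\begin{enumerate}
\item[(1)] $Z$ contains an outer cycle;
\item[(2)] for some $u$, it contains all four triangles $A_{k,u}$;
\item[(3)] it contains $S_v-S_u$ and $S'_v-S'_u$ for all $u<v$;
\item[(4)] it contains every cycle.
\end{enumerate}

\subsubsection{Finding an outer cycle}

Suppose that $Z$ contains an inner cycle, say in $H$. By Lemma \ref{l:height}(b),(c) and saturation, it contains a positive cycle $P_1-P_2$ with $h(P_1)>h(P_2)$. Choose $P'$ of height $L+1-h(P_2)$ and apply (R3).

\subsubsection{Reaching a layer}

Let $P+P'\in Z$, where by symmetry $h(P)\le h(P')$. We claim that $P$ can be replaced by a route in a layer.

If $\kappa(P)<0$, use Lemma \ref{l:moves}(b). Both routes there have height $1$, so both outer cycles are negative, and (R2) applies. If $\kappa(P)>0$, then $h(P')\ge h(P)\ge N+1$. The routes in Lemma \ref{l:moves}(c) have height at least $N$, and $2N+1\ge L+2$. So all the corresponding outer cycles are positive, and (R1) applies. This proves the claim.

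Let $P$ be in the $u$-th layer. The outer cycles formed from $P'$ and the routes of this layer all have the same sign. By Lemma \ref{l:moves}(a), together with (R1) or (R2), they all lie in $Z$, and so do all $A_{k,u}$.

\subsubsection{Linking the layers}

Write $a_{0,u}=\lambda_i$. Let $2\le v\le5$, and put $j=L+1-v-i$ and $P=\lambda_i+d_j$. The three routes
\[
\lambda_{i+1}+d_j\ \to\ P\ \to\ \lambda_{i-1}+d_j
\]
have heights $L+2-v$, $L+1-v$ and $L-v$. By \eqref{e:index}, both differences lie in $Z$. Rule (R3), applied to the first move and $S'_v$, gives $P+S'_v\in Z$. Applied to the second move and $S'_{v+1}$, it gives $P+S'_{v+1}\in Z$. By (R4), $S'_{v+1}-S'_v\in Z$. Adding these differences of parallel edges one at a time, we get $S'_6-S'_2\in Z$.

Rule (R3) also gives the following implication for any $v_1<v_2$:
\begin{equation}\label{e:window}
S'_{v_2}-S'_{v_1}\in Z\ \text{ and }\ L+2-v_2\le h(P)\le L+1-v_1\quad\Longrightarrow\quad P+S'_{v_2}\in Z .
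\end{equation}
Hence $P+S'_6\in Z$ whenever $L-4\le h(P)\le L-1$.

Now let $v<N$ be arbitrary. Write $a_{0,v}=\lambda_i$ and put $j=L-4-i$. By \eqref{e:index}, the routes $a_{0,v}+d_j$ and $a_{0,v+1}+d_j$ have heights $L-4$ and $L-1$. So (R4) puts their difference $S_{v+1}-S_v$ in $Z$. Thus $Z$ contains all differences $S_{v_2}-S_{v_1}$. One of these is $S_6-S_2$, so the same argument with the copies exchanged gives all differences $S'_{v_2}-S'_{v_1}$.

\subsubsection{Obtaining all cycles}

Apply \eqref{e:window} with $(v_1,v_2)=(1,N)$. Since $L+2-N=27\le N$, we find that $P+S'_N\in Z$ for every route $P$ of height at least $N$. By Lemma \ref{l:height}(b) and (R4), $Z$ contains every cycle of $H$ that avoids $t$.

A route $P$ of height less than $N$ ends with some $b_k$, and so differs from $P_{k,N}$ by such a cycle. By (R4), $P+S'_N\in Z$ for these routes as well. Every cycle of $H$ is a difference of two routes, so it lies in $Z$. By symmetry, so does every cycle of $H'$.

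Finally, any route $P'$ is joined to $S'_N$ by a sequence of routes in which neighbours differ by a cycle: use Lemma \ref{l:moves}(a),(c) and the preceding paragraph. Repeated use of (R4) gives $P+P'\in Z$ for all $P$ and $P'$. Thus $Z$ contains every cycle, and the signature is indecomposable. \qed

\end{document}
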